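\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of Muneta's evaluations of multiple zeta-star values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\maketitle

\begin{abstract}
We derive Muneta's evaluations of multiple zeta-star values from Euler's product
for the sine and one short computation with finite sums.
No formula for multiple zeta values is assumed.
\end{abstract}

\section{Main Results}
To a sequence $\bk=(k_1,\ldots,k_n)$ of positive integers with $k_1\geq 2$
one attaches the \textit{multiple zeta-star value} (MZSV)
\[\zeta^*(\bk):=\sum_{m_1\geq\cdots\geq m_n\geq 1}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.\]
Summing over $m_1>\cdots>m_n\geq1$ instead gives the multiple zeta value (MZV) $\zeta(\bk)$.
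We write $\{\cdots\}^n$ for $n$ repetitions of a string and $B_r$ for the Bernoulli numbers,
and we put
\[\beta_r:=\frac{(2^{2r}-2)B_{2r}}{(2r)!},\qquad
  \alpha_n:=\sum_{r=0}^{2n}(-1)^r\beta_{2n-r}\beta_r .\]
Our aim is a simple and self-contained proof of the following three theorems
of Muneta \cite{M1}.

\begin{thmA}\label{thma}
Let $m,n\geq1$ and $\omega=\exp(2\pi\sqrt{-1}/m)$. Then
\[\zeta^*(\{2m\}^n)=(-1)^{m(n-1)}\pi^{2mn}
  \sum_{\substack{n_0+\cdots+n_{m-1}=mn\\ n_l\geq0}}\ \prod_{l=0}^{m-1}\beta_{n_l}\,\omega^{ln_l},\]
and this number lies in $\mathbb{Q}\pi^{2mn}$.
\end{thmA}

\begin{thmA}\label{thmb}
Let $n\geq1$. Then
\[\zeta^*(\{3,1\}^n)=\pi^{4n}\sum_{i=0}^{n}\frac{2\alpha_{n-i}}{(4i+2)!}\in\mathbb{Q}\pi^{4n}.\]
\end{thmA}

\begin{thmA}\label{thmc}
For $n\geq1$, let $I_{2n}$ consist of the $2n+1$ sequences obtained from $\{3,1\}^n$
by inserting a single $2$. Then
\[\sum_{\bk\in I_{2n}}\zeta^*(\bk)
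 =\pi^{4n+2}\sum_{k=0}^{n}\left\{\frac{2^{4k+3}B_{4k+2}}{(4k+2)!}
  \sum_{i=0}^{n-k}\frac{\alpha_{n-k-i}}{(4i+2)!}-\frac{\alpha_{n-k}}{(4k+3)!}\right\},\]
and this number lies in $\mathbb{Q}\pi^{4n+2}$.
\end{thmA}

The difficulty lies in Theorems \ref{thmb} and \ref{thmc}. The earlier proofs
have two stages: the MZSV's are converted into nested sums of another kind,
and those sums are then evaluated.
Muneta converts them into MZV's by two simultaneous inductions in the harmonic algebra,
and quotes the values of $\zeta(\{3,1\}^n)$ and $\sum_{\bk\in I_{2n}}\zeta(\bk)$
from \cite{BBBL1,BBBL2}.
Yamamoto \cite{Y}, whose work is the closest to ours, found a much shorter conversion
by $2\times2$ matrices, valid for any number of inserted $2$'s.
He then quotes the Bowman--Bradley formula \cite{BB}.
Even the short proof of that formula in \cite{M2} needs the shuffle product formula for MZV's,
a double induction to expand the shuffle product of $\{2\}^m$ and $\{2\}^n$,
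and a further induction with a binomial identity to invert the expansion.
Kh.~and T.~Hessami Pilehrood \cite{HP2} evaluate the same sums, in a different form,
by way of alternating Euler sums. Their conversion is the general theorem of \cite{HP1}.

We start from Yamamoto's recurrence for the truncated sums and solve it explicitly.
Apart from an elementary factor, the solution is a partial sum of the Cauchy product
of two expansions of the sine (Theorem \ref{thm1}).
Checking this takes the three lines \eqref{eq:mom}--\eqref{eq:V},
and these replace the whole second stage.
Harmonic and shuffle algebras, iterated integrals and differential equations are not used.
The only results we quote are the classical formulas
\begin{gather}
\frac{\sin\pi s}{\pi s}=\prod_{l\geq1}\Bigl(1-\frac{s^2}{l^2}\Bigr),\qquad
\frac{\pi s}{\sin\pi s}=\sum_{r\geq0}(-1)^{r-1}\beta_r(\pi s)^{2r},\label{eq:sine}\\
\zeta(2r)=(-1)^{r-1}\frac{(2\pi)^{2r}B_{2r}}{2\,(2r)!}\qquad(r\geq1).\label{eq:euler}
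\end{gather}

\section{Generating series setup}
All power series below are formal, and limits are taken coefficient by coefficient.
For $N\geq0$ and any sequence $\bk$ of positive integers,
let $\zeta^*_N(\bk)$ be the sum defining $\zeta^*(\bk)$, restricted to $m_1\leq N$.
For the empty sequence we set $\zeta^*_N(\varnothing)=1$.
Separating the terms with $m_1=N$, we get for $N,n\geq1$
\begin{equation}\label{eq:step}
\zeta^*_N(k_1,\ldots,k_n)=\zeta^*_{N-1}(k_1,\ldots,k_n)+N^{-k_1}\zeta^*_N(k_2,\ldots,k_n).
\end{equation}

Let $\mathcal{I}$ be the set of sequences that become $\{3,1\}^p$ for some $p\geq0$
when all their $2$'s are deleted. Define $\mathcal{J}$ in the same way with $(1,\{3,1\}^p)$.
If $\bk$ has $p$ entries equal to $1$ and $q$ entries equal to $2$, put $w(\bk)=x^{2p}y^q$.
Following \cite[\S2]{Y}, up to normalization, we consider
\[f_N:=\sum_{\bk\in\mathcal{I}}w(\bk)\,\zeta^*_N(\bk),\qquad
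  g_N:=\sum_{\bk\in\mathcal{J}}w(\bk)\,\zeta^*_N(\bk)\]
in $\mathbb{Q}[[x,y]]$, so that $f_0=1$ and $g_0=0$.
A nonempty member of $\mathcal{I}$ is $(2,\bk)$ with $\bk\in\mathcal{I}$
or $(3,\bk)$ with $\bk\in\mathcal{J}$.
A member of $\mathcal{J}$ is $(1,\bk)$ with $\bk\in\mathcal{I}$
or $(2,\bk)$ with $\bk\in\mathcal{J}$. Hence \eqref{eq:step} gives
\begin{equation}\label{eq:rec}
\begin{pmatrix}1-y/N^2&-1/N^3\\-x^2/N&1-y/N^2\end{pmatrix}
\begin{pmatrix}f_N\\g_N\end{pmatrix}
=\begin{pmatrix}f_{N-1}\\g_{N-1}\end{pmatrix}.
\end{equation}
The product of the determinants of the first $N$ of these matrices is
\[D_N:=\prod_{l=1}^{N}\left\{\Bigl(1-\frac{y}{l^2}\Bigr)^2-\frac{x^2}{l^4}\right\}.\]
The limit $D:=\lim D_N$ exists because $\sum l^{-2}$ converges, and
$f:=\lim f_N$ exists because no member of $\mathcal{I}$ begins with $1$.
The left hand sides of Theorems \ref{thmb} and \ref{thmc}
are the coefficients of $x^{2n}$ and $x^{2n}y$ in $f$.

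\section{Proof of Theorem \ref{thma}}
The argument of \cite{M1} for this theorem is already short, and we repeat it for completeness.

\begin{proof}[Proof of Theorem \ref{thma}]
Expanding geometric series and then using \eqref{eq:sine}, we have
\begin{align*}
\sum_{n\geq0}\zeta^*(\{2m\}^n)z^{mn}
&=\prod_{k\geq1}\Bigl(1-\frac{z^m}{k^{2m}}\Bigr)^{-1}
 =\prod_{l=0}^{m-1}\prod_{k\geq1}\Bigl(1-\frac{\omega^lz}{k^2}\Bigr)^{-1}\\
&=\prod_{l=0}^{m-1}\sum_{r\geq0}(-1)^{r-1}\beta_r\,\omega^{lr}(\pi^2z)^r .
\end{align*}
The coefficient of $z^{mn}$ gives the formula.
An automorphism of $\mathbb{Q}(\omega)$ only permutes the $m$ factors of the last product,
viewed as series in $\pi^2z$. So the coefficient of $(\pi^2z)^{mn}$ is rational.
\end{proof}

We shall need the case $m=2$, which reads
\begin{equation}\label{eq:H}
H:=\prod_{l\geq1}\Bigl(1-\frac{x^2}{l^4}\Bigr)^{-1}=\sum_{n\geq0}\alpha_n\pi^{4n}x^{2n}.
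\end{equation}

\section{Proof of Theorem \ref{thmb}}
We determine the whole series $f$. Substitute
\[x=2st,\qquad y=s^2+t^2 .\]
These quadratic forms are algebraically independent, so the substitution embeds
$\mathbb{R}[[x,y]]$ in $\mathbb{R}[[s,t]]$, and it commutes with limits.
Define polynomials $a_i$ and $b_j$ for $i,j\geq0$ by
\[a_0+\cdots+a_i=\prod_{l=1}^{i}\Bigl(1-\frac{s^2}{l^2}\Bigr),\qquad
  b_0+\cdots+b_j=\prod_{l=1}^{j}\Bigl(1-\frac{t^2}{l^2}\Bigr).\]
Then $a_0=b_0=1$, and for all $i,j\geq0$
\begin{equation}\label{eq:ab}
i^2a_i=-s^2\sum_{0\leq h<i}a_h,\qquad j^2b_j=-t^2\sum_{0\leq h<j}b_h .
\end{equation}

\begin{thm}\label{thm1}
For every $N\geq0$,
\begin{equation}\label{eq:finite}
D_Nf_N=\sum_{i+j\leq N}a_ib_j .
\end{equation}
Consequently,
\begin{equation}\label{eq:limit}
Df=\frac{\sin\pi s}{\pi s}\cdot\frac{\sin\pi t}{\pi t}
  =\sum_{r\geq1}\frac{(-\pi^2)^{r-1}}{(2r)!}\cdot\frac{(y+x)^r-(y-x)^r}{x}.
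\end{equation}
\end{thm}

\begin{proof}
Cramer's rule applied to \eqref{eq:rec} shows that $(D_Nf_N,D_Ng_N)$ is the unique
solution $(F_N,G_N)$ of
\begin{equation}\label{eq:FG}
\begin{aligned}
N^2(F_N-F_{N-1})&=-yF_{N-1}+G_{N-1}/N,\\
N(G_N-G_{N-1})&=x^2F_{N-1}-yG_{N-1}/N
\end{aligned}
\end{equation}
with $(F_0,G_0)=(1,0)$. The sums
\[U_N:=\sum_{i+j\leq N}a_ib_j,\qquad V_N:=-2\sum_{i+j\leq N}(t^2i+s^2j)\,a_ib_j\]
have the same initial values. So \eqref{eq:finite} follows once we show that they
satisfy \eqref{eq:FG}.

Fix $N\geq1$ and write $\langle\varphi\rangle:=\sum_{i+j=N}\varphi(i,j)\,a_ib_j$.
By \eqref{eq:ab}, for any function $\psi$ we have
$\langle i^2\psi(j)\rangle=-s^2\sum_{i+j\leq N-1}\psi(j)\,a_ib_j$, and likewise
$\langle j^2\psi(i)\rangle=-t^2\sum_{i+j\leq N-1}\psi(i)\,a_ib_j$.
Since $N=i+j$ inside the brackets, we obtain
\begin{equation}\label{eq:mom}
\langle i^2\rangle=-s^2U_{N-1},\quad
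\langle j^2\rangle=-t^2U_{N-1},\quad
2N\langle ij\rangle=2\langle i^2j+j^2i\rangle=V_{N-1},
\end{equation}
and therefore
\begin{align}
N^2(U_N-U_{N-1})&=\langle i^2+j^2+2ij\rangle=-yU_{N-1}+V_{N-1}/N,\label{eq:U}\\
N(V_N-V_{N-1})&=-2\langle t^2i^2+s^2j^2+y\,ij\rangle=x^2U_{N-1}-yV_{N-1}/N.\label{eq:V}
\end{align}
This proves \eqref{eq:finite}.

Now let $N\to\infty$. By \eqref{eq:ab}, each $a_ib_j$ is a polynomial in $-s^2$ and $-t^2$
with nonnegative coefficients. So the order of summation is immaterial,
and $U_N$ tends to $(\sum a_i)(\sum b_j)$.
Euler's product \eqref{eq:sine} gives the first equality in \eqref{eq:limit}.
The second follows from
$2\sin\pi s\,\sin\pi t=\cos\pi(s-t)-\cos\pi(s+t)$ and $(s\pm t)^2=y\pm x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Regard \eqref{eq:limit} as an identity in $\mathbb{R}[[x,y]]$ and put $y=0$.
Then $D$ becomes $1/H$, and only the terms with $r=2i+1$ remain on the right. Thus
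\[f|_{y=0}=HE_0,\qquad\text{where}\quad
  E_0:=\sum_{i\geq0}\frac{2\pi^{4i}x^{2i}}{(4i+2)!}.\]
By \eqref{eq:H}, the coefficient of $x^{2n}$ is as claimed.
\end{proof}

\textbf{Remark.}
The passage from \eqref{eq:rec} to \eqref{eq:FG} is due to Yamamoto \cite[\S2]{Y}.
The idea of multiplying two expansions of the sine goes back to
Borwein, Bradley, Broadhurst and Lison\v{e}k. Indeed $\sum a_iz^i={}_2F_1(s,-s;1;z)$,
so the equality $F_N=U_N$ is, for $y=0$, the coefficient form of their hypergeometric
factorization \cite[Theorem 11.1]{BBBL2}. For general $y$ it corresponds to the shuffle
identity \cite[Proposition 1]{BBBL1}.
Replacing $N$ by $i+j$ is the partial fraction step that underlies shuffle
relations in general \cite{KMT}.
What we add is the explicit pair $(U_N,V_N)$ and the direct check
\eqref{eq:mom}--\eqref{eq:V}, which make those results unnecessary here.

\section{Proof of Theorem \ref{thmc}}
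It remains to read off the part of \eqref{eq:limit} that is linear in $y$.

\begin{proof}[Proof of Theorem \ref{thmc}]
We compute modulo $y^2$. The terms linear in $y$ on the right of \eqref{eq:limit}
come from $r=2k+2$, for which $(y+x)^r-(y-x)^r\equiv(4k+4)x^{2k+1}y$. Hence
\[Df\equiv E_0-yE_1,\qquad\text{where}\quad
  E_1:=\sum_{k\geq0}\frac{\pi^{4k+2}x^{2k}}{(4k+3)!}.\]
The $l$-th factor of $D$ is congruent to
$(1-x^2/l^4)\bigl(1-2y\sum_{k\geq0}x^{2k}/l^{4k+2}\bigr)$. Therefore
\[f\equiv H\Bigl(1+2y\sum_{k\geq0}\zeta(4k+2)x^{2k}\Bigr)(E_0-yE_1).\]
By \eqref{eq:H}, the coefficient of $x^{2n}y$ in $f$ is
\[\sum_{k=0}^{n}\left\{4\zeta(4k+2)\,\pi^{4(n-k)}\sum_{i=0}^{n-k}\frac{\alpha_{n-k-i}}{(4i+2)!}
  -\pi^{4n+2}\frac{\alpha_{n-k}}{(4k+3)!}\right\}.\]
Finally, $4\zeta(4k+2)=2^{4k+3}B_{4k+2}\,\pi^{4k+2}/(4k+2)!$ by \eqref{eq:euler}.
\end{proof}

\textbf{Remark.}
Theorem \ref{thm1} covers any number of inserted $2$'s.
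Since the $l$-th factor of $D$ equals $(1-(s+t)^2/l^2)(1-(s-t)^2/l^2)$, it says that
\[f=\frac{\sin\pi s}{\pi s}\cdot\frac{\sin\pi t}{\pi t}\cdot
    \frac{\pi(s+t)}{\sin\pi(s+t)}\cdot\frac{\pi(s-t)}{\sin\pi(s-t)}.\]
By \eqref{eq:sine} and \eqref{eq:limit}, this series lies in $\mathbb{Q}[[\pi^2x,\pi^2y]]$.
So the coefficient of $x^{2p}y^q$ in $f$ lies in $\mathbb{Q}\pi^{4p+2q}$ for all $p,q\geq0$,
which is the theorem of Kondo, Saito and Tanaka \cite{KST}.

\end{document}
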